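\documentclass[aps,prd,twocolumn,letterpaper,amsmath,amssymb]{revtex4}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\ImPi}{\mathrm{Im}\,\Pi}

\begin{document}

\title{Bounding $Z'$ bosons coupled to gluons with a dispersion relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An upper bound is derived on the dimension-six coupling $g$ of a
chromophilic $Z'$ boson of mass $M$. The $Z'$--gluon state contributes
positively to the gluon vacuum polarization, and analyticity turns this fact
into a closed-form inequality between $g$, the threshold $\Lambda$ of the
colored mediators, and their effect on the running of $\alpha_s$. The hidden
sector may be strongly coupled. If it at most doubles $\alpha_s$ by the scale
$3\Lambda$, then $|g|<1.1\,M/\Lambda^3$ for $M\ll\Lambda$, fourteen times
below the bound from tree-level unitarity. At the lowest $\Lambda$ for which
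the best direct limit applies, this improves on that limit by about an order
of magnitude, and the improvement grows as $\Lambda^3$. We also give the decay
spectrum and the partonic cross sections in closed form.
\end{abstract}

\maketitle

\section{Introduction}

An extra $U(1)$ symmetry with a massive $Z'$ boson is a common ingredient of
unified, extra-dimensional and string models~\cite{reviews}. When quarks and
leptons carry the new charge, or acquire it by kinetic mixing~\cite{holdom},
resonance searches constrain the $Z'$ tightly. These searches lose their power
if the only link to the Standard Model is a set of heavy mediators charged
under a non-abelian gauge group. The $Z'$ then couples to gauge bosons through
higher-dimension operators~\cite{krw,bramante,dudas}.

Alwall, Khader, Rajaraman, Whiteson and Yen~\cite{alwall} studied a
pseudovector which couples in this way to gluons alone, the chromophilic $Z'$.
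In covariant form their interaction is
\bea
{\cal L}_{int}&=&g\,\epsilon_{\mu\nu\rho\sigma}Z'^\mu G^{a\nu\rho}
(D_\alpha G^{\alpha\sigma})^a \nonumber\\
&=&2g\,Z'^\mu\tilde G^a_{\mu\sigma}(D_\alpha G^{\alpha\sigma})^a .
\label{eq:L}
\eea
The Landau-Yang theorem~\cite{ly} forbids $Z'\to gg$, so the boson decays to
$q\bar qg$. They proposed a search for a $t\bar tj$ resonance and estimated a
Tevatron sensitivity of 10--100 fb. CDF performed the search and set limits of
300--40 fb for masses of 400--1000 GeV~\cite{cdf}.

The strongest limit on $g$ known to us for a visibly decaying $Z'$ is that of
Ducu, Heurtier and Maurer~\cite{ducu}, who reinterpreted CMS three-jet and
four-top data. They found that the monojet limits of Ref.~\cite{dudas}, which
require a dark sector, are of the same order. All of these analyses treat the
interaction as pointlike. This requires the energies of the events, up to
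3.3 TeV in the three-jet case, to lie below the threshold $\Lambda$ for
producing the mediators.

In this paper, we show that the existence of such a gap itself implies a
stronger limit. Suppose that the hidden sector multiplies the strong coupling
at spacelike momentum $Q$ by $1/[1-\delta(Q)]$. We shall find, for every $Q$
and every $Z'$ mass $M<\Lambda$,
\bea
|g|&\le&\frac{K\,M}{\left(\Lambda+\sqrt{\Lambda^2-M^2}\right)^3},\nonumber\\
K&=&\sqrt{24\pi\,\delta(Q)}\;\frac{\Lambda+\sqrt{\Lambda^2+Q^2}}{Q}.
\label{eq:main}
\eea
This holds up to ordinary QCD radiative corrections. It does not depend on the
spins, representations or couplings of the mediators, or on how the $Z'$
decays.

The method is that of Meiman and Okubo~\cite{okubo}, developed for hadronic
form factors by Boyd, Grinstein and Lebed~\cite{bgl} and by
Caprini~\cite{caprini}. Anomalous gauge vertices have previously been
constrained through their cutoff-dependent loop contributions to
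self-energies (e.g.~\cite{vdb}), and effective operators in general through
partial-wave unitarity (e.g.~\cite{bps}). Modifications of the gluon
propagator have been constrained with jets in Refs.~\cite{dps,alioli}. To our
knowledge Eq.~(\ref{eq:main}) and the resulting limits are new.

\section{Production and Decay}

We first obtain the rates predicted by Eq.~(\ref{eq:L}), which we need in
order to compare with earlier work. The shift
$A^a_\sigma\to A^a_\sigma-2gZ'^\mu\tilde G^a_{\mu\sigma}$ leaves the
$S$-matrix unchanged~\cite{arzt}. To first order in $g$ it replaces
Eq.~(\ref{eq:L}) by
\bea
{\cal L}_{int}=-2g\,g_s\,Z'^\mu\tilde G^a_{\mu\sigma}
\sum_q\bar q\gamma^\sigma T^aq .
\label{eq:contact}
\eea
The same reduction is known for neutral triple gauge couplings~\cite{ehx}.
Every tree amplitude with one $Z'$ and otherwise only gluons therefore
vanishes at this order. This explains the absence of $Z'\to ggg$ found in
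Ref.~\cite{alwall}. It also removes $gg\to Z'g$, leaving only the
quark-initiated channels of Ref.~\cite{bramante}.

Consider $Z'(P,e)\to q(p_1)\bar q(p_2)g(k,\varepsilon)$ with quark mass $m$,
and let $F^{\mu\nu}=k^\mu\varepsilon^{*\nu}-k^\nu\varepsilon^{*\mu}$. For a
gluon of definite helicity $\tilde F=\pm iF$. For real $e$, the sum of
$|e^\mu\tilde F_{\mu\sigma}\bar u\gamma^\sigma v|^2$ over quark and gluon
spins is then
\bea
&&8m^2(k\cdot e)^2-8e^2(k\cdot p_1)(k\cdot p_2)\nonumber\\
&&+\,8(k\cdot e)\left[(k\cdot p_1)(e\cdot p_2)
+(k\cdot p_2)(e\cdot p_1)\right].\nonumber
\eea
Summing over $e$, with $a=2k\cdot p_1$, $b=2k\cdot p_2$ and $q=p_1+p_2$, gives
\bea
S=4ab+\frac{q^2(a^2+b^2)+2m^2(a+b)^2}{M^2}.
\label{eq:S}
\eea
The squared amplitude summed over spins and colors is $64\pi\alpha_sg^2S$.

The three-body phase space is $da\,db/(128\pi^3M^2)$. With $x=q^2/M^2$ and
$\beta^2=1-4m^2/q^2$ we find
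\bea
\frac{d\Gamma}{dx}=\frac{\alpha_sg^2M^5}{18\pi^2}\,(1-x)^3(1+x)\,
\frac{\beta(3-\beta^2)}{2},
\label{eq:width}
\eea
so that each light flavor contributes $\alpha_sg^2M^5/(60\pi^2)$.

Take five flavors, $g=1$ TeV$^{-2}$, and $M=0.5$, 0.8, 3 TeV with
$\alpha_s=0.095$, 0.090, 0.078. The widths are 25 MeV, 0.25 GeV and 0.16 TeV.
These are the values obtained numerically in Table~I of Ref.~\cite{ducu} for
an effective coupling of $10^{-6}$ GeV$^{-2}$. We therefore identify the
coupling in the tables of Ref.~\cite{ducu} with $g$.

Crossing Eq.~(\ref{eq:S}) gives $S=4tu+s(t^2+u^2)/M^2$ for $q\bar q\to Z'g$
and $S=-4su-t(s^2+u^2)/M^2$ for $qg\to Z'q$. With $r=M^2/s$, the partonic
cross sections are
\bea
\sigma_{q\bar q}&=&\frac{2\alpha_sg^2s^2}{27M^2}\,(1-r)^3(1+r),
\label{eq:qq}\\
\sigma_{qg}&=&\frac{\alpha_sg^2s^2}{288M^2}\,(1-r)^2(7+22r+r^2).
\label{eq:qg}
\eea
At high energy the $Z'$ is longitudinal, and the rates depend only on $g/M$.
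Both cross sections fall with $M$ at fixed $g$ and $s$. This agrees with
Table~II of Ref.~\cite{ducu}, but not with the growth reported in
Ref.~\cite{alwall}. We shall therefore compare with the latter through its
cross-section sensitivity.

\section{Unitarity and Analyticity}

We now drop the assumption that the vertex is pointlike. The hidden sector,
which includes the mediators, couples to the Standard Model only through
gluons, and its own interactions are kept to all orders. Like the signal
calculations of Refs.~\cite{alwall,ducu}, we neglect ordinary QCD corrections
of relative order $\alpha_s$.

Let $\delta^{ab}V^\sigma$ be the one-gluon-irreducible vertex for a virtual
gluon of momentum $q=P+k$, with $s=q^2$, to produce an on-shell $Z'$ and an
on-shell gluon. By gauge invariance it is linear in $F$. Since
$F=\mp i\tilde F$, any $\epsilon$ tensor multiplying $F$ can be traded for
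metric tensors. Using $e\cdot P=0$ and $k_\mu F^{\mu\nu}=0$, the most general
form is
\bea
V^\sigma&=&f_1\,e_\mu\tilde F^{\mu\sigma}
+f_2\,(e\cdot k)P_\mu\tilde F^{\mu\sigma}\nonumber\\
&&+\,(f_3k^\sigma+f_4P^\sigma)\,e_\mu\tilde F^{\mu\nu}P_\nu .
\eea
For a pseudovector, parity makes the functions $f_i(s)$ the same for both
gluon helicities.

The longitudinal polarization vector in the $Z'g$ rest frame is
$e_L=P/M-Mk/(P\cdot k)$. For this polarization the second line vanishes, and
the first is $[f_1+(P\cdot k)f_2]P_\mu\tilde F^{\mu\sigma}/M$. The pole in
$e_L$ has dropped out, so the bracket has no kinematic singularity. At $s=0$
the vertex is the crossed amplitude for $Z'\to gg$, so the bracket vanishes
there by the Landau-Yang theorem. Hence
\bea
V_L^\sigma=s\,h(s)\,\frac{P_\mu\tilde F^{\mu\sigma}}{M},
\label{eq:VL}
\eea
with $h$ regular at the origin. Up to an overall phase, Eq.~(\ref{eq:L}) gives
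$h=2g$. In the full theory we define $g=h(0)/2$.

Let $\delta^{ab}(q^\sigma q^\rho-s\,\eta^{\sigma\rho})\Pi(s)$ be the
hidden-sector part of the gluon self-energy. It divides the gluon propagator by
$1+\Pi(s)-\Pi(0)$, so $\delta(Q)=\Pi(0)-\Pi(-Q^2)$. We assume that:
\begin{itemize}
\item $\Pi$ obeys a once-subtracted dispersion relation, as is standard for a
conserved current in four dimensions;
\item $h$ is analytic in the plane cut along $s\ge\Lambda^2>M^2$, and is real
for real $s<\Lambda^2$;
\item $h$ is continuous up to the cut and is bounded by some power of $|s|$ at
infinity.
\end{itemize}
The second condition defines $\Lambda$. For a loop of mediators of mass
$m_\psi$ it holds with $\Lambda=2m_\psi$. The derivative expansion which
begins with Eq.~(\ref{eq:L}) then converges only for $|s|\le\Lambda^2$.

By unitarity,
\bea
\ImPi(s)=\frac{1}{6s}\sum_X\int d\Phi_X\,|\vec V_X|^2 ,
\eea
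where $\vec V_X$ is the vertex for producing the state $X$, evaluated in its
rest frame. Every term is non-negative, and we keep only $X=Z'_Lg$. In this
frame $\varepsilon\cdot P=0$ and $P\cdot k=(s-M^2)/2$, so each of the two
gluon helicities has $|\vec V_L|=s|h|(s-M^2)/(2M)$. The two-body phase space
is $(s-M^2)/(8\pi s)$. Therefore
\bea
\ImPi(s)\ge\frac{(s-M^2)^3}{96\pi M^2}\,|h(s)|^2 .
\label{eq:im}
\eea
This says only that one channel cannot exceed the total cross section
$16\pi\alpha_s\ImPi/(9s)$ for $q\bar q$ annihilation through the hidden
sector. As a check, setting $h=2g$ on the right reproduces the longitudinal
part of Eq.~(\ref{eq:qq}), which is the first term of the factor $1+r$.

We insert Eq.~(\ref{eq:im}) in the dispersion relation and discard the
positive contribution from $s<\Lambda^2$:
\bea
\delta(Q)&=&\frac{Q^2}{\pi}\int ds\,\frac{\ImPi(s)}{s(s+Q^2)}
\;\ge\;\frac{Q^2\,I}{96\pi^2M^2},\nonumber\\
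I&=&\int_{\Lambda^2}^\infty ds\,\frac{(s-M^2)^3\,|h(s)|^2}{s(s+Q^2)} .
\label{eq:disp}
\eea
The integral $I$ involves $h$ only above threshold, where it is model
dependent. However, an analytic function cannot be small along the whole cut
and large at the origin.

To make this quantitative, let $w=\sqrt{\Lambda^2-s}$. This maps the cut plane
onto $\mathrm{Re}\,w>0$, and the two sides of the cut onto $w=iy$ with
$s=\Lambda^2+y^2$. Define $w_M=\sqrt{\Lambda^2-M^2}$,
$w_Q=\sqrt{\Lambda^2+Q^2}$ and
\bea
H(w)=\frac{w^{1/2}\,(w+w_M)^3}{(w+\Lambda)(w+w_Q)}\;h ,
\eea
which is analytic for $\mathrm{Re}\,w>0$. On the boundary,
\bea
&&|iy+w_M|^2=s-M^2,\qquad|iy+\Lambda|^2=s,\nonumber\\
&&|iy+w_Q|^2=s+Q^2.\nonumber
\eea
Since $ds=2y\,dy$ and $|h|$ is the same on the two sides of the cut,
\bea
I=\int_{-\infty}^\infty dy\,|H(iy)|^2 .
\eea

Now take $\eta>0$ and an integer $n$ large enough that
$H_\eta=H/(1+\eta w)^n$ vanishes at infinity. Cauchy's formula gives, for real
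$w>0$,
\bea
H_\eta(w)=\frac{1}{2\pi}\int_{-\infty}^\infty dy\,\frac{H_\eta(iy)}{w-iy}.
\eea
We apply the Cauchy-Schwarz inequality, using $|H_\eta(iy)|\le|H(iy)|$ and
$\int dy/(w^2+y^2)=\pi/w$, and then let $\eta\to0$. The result is
\bea
|H(w)|^2\le\frac{I}{4\pi w}\le\frac{24\pi M^2\,\delta(Q)}{Q^2\,w}.
\eea
For all real $s<\Lambda^2$ we therefore have
\bea
|h(s)|\le\sqrt{24\pi\,\delta(Q)}\;\frac{M}{Q}\,
\frac{(w+\Lambda)(w+w_Q)}{w\,(w+w_M)^3}.
\label{eq:h}
\eea
At $s=0$, where $w=\Lambda$ and $h=2g$, this is Eq.~(\ref{eq:main}).

The right side of Eq.~(\ref{eq:h}) decreases with $w$. The longitudinal vertex
probed in $qg\to Z'q$, where the virtual gluon is spacelike, thus obeys the
same bound at every momentum transfer, including those above $\Lambda$.

The argument also covers a vector $Z'$, with $F$ in place of $\tilde F$. If
both couplings are present, the two helicity amplitudes are proportional to
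$h_V\pm ih_A$. The interference cancels in their sum, and Eq.~(\ref{eq:main})
holds for $(g_V^2+g_A^2)^{1/2}$.

Among the neglected QCD effects is the rescattering $Z'g\to Z'g$, which gives
$h$ a phase $\phi(s)$ for $M^2<s<\Lambda^2$. This phase grows with energy, so
we check that the bound is stable against it, in the manner of
Ref.~\cite{caprini}. For smooth $\phi$ vanishing at $s=M^2$, let
\bea
E(s)=\exp\left[-\frac{w}{\pi}\int_{M^2}^{\Lambda^2}
\frac{ds'\,\phi(s')}{\sqrt{\Lambda^2-s'}\,(s'-s)}\right].
\eea
This function has phase $-\phi$ below $\Lambda^2$, and unit modulus above it,
where $w$ is imaginary. The derivation therefore applies to $hE$, and the
right side of Eq.~(\ref{eq:main}) is divided by $E(0)$. If
$|\phi|\le\phi_0s^2/\Lambda^4$, for example, the bound weakens by at most
$\exp[4\phi_0/(3\pi)]$. Even a phase as large as $\phi_0=\pi/4$ costs only a
factor of 1.4.

\section{Limits and Sensitivity}

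Any upper limit on $\delta$ at a single scale now limits $g$. We consider
three inputs:
\begin{itemize}
\item[(a)] $\delta(\Lambda)<1$. Otherwise the gluon propagator would have a
spacelike pole inside the range of the effective theory. This gives $K=21.0$,
or $|g|<2.7\,M/\Lambda^3$ for $M\ll\Lambda$.
\item[(b)] $\delta(3\Lambda)\le1/2$. QCD remains perturbative somewhat above
the threshold, with the hidden sector at most doubling $\alpha_s$. This gives
$K=8.52$, or $|g|<1.1\,M/\Lambda^3$ for $M\ll\Lambda$.
\item[(c)] $\delta(1.4~\mathrm{TeV})\le0.05$. This is based on jet data, and
assumes nothing about the size of $\alpha_s$ at higher scales.
\end{itemize}

Input (c) is an estimate and not the result of a fit. From jets with
$p_T>1.41$ TeV, CMS finds
$\alpha_s(1.6~\mathrm{TeV})=0.0821^{+0.0010}_{-0.0008}$, slightly below the
value expected from the world average~\cite{cms}. Dijet data show no deviation
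up to masses of 7 TeV~\cite{dijet}. A spacelike gluon exchanged in a $2\to2$
process has $Q\ge p_T$, and $\delta$ increases with $Q$. Taking quark-quark
scattering to supply about half of the rate, $\delta(1.4~\mathrm{TeV})=0.05$
would raise the CMS value by 2.5\% or more, which is twice its uncertainty.

A published fit can be used when the data lie well below $\Lambda$. There
$\delta=ZQ^2/m_W^2$, where $Z$ is the gluon oblique parameter, and
Eq.~(\ref{eq:main}) becomes, for $M\ll\Lambda$,
\bea
|g|\le\sqrt{\frac{3\pi Z}{2}}\;\frac{M}{m_W\Lambda^2}.
\eea
The fit to 7 TeV jet data in Ref.~\cite{alioli} gives
$m_W/\sqrt Z\gtrsim3.5$ TeV. For $\Lambda=5.5$ TeV this implies
$|g|\lesssim0.02\,M/\mathrm{TeV}^3$.

These bounds are well below that from tree-level unitarity. The $J=1$
color-octet partial wave $a_1$ from the flavor-singlet $q\bar q$ state to
$Z'_Lg$ has $|a_1|^2$ equal to the product of the two spectral functions. For
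six flavors and $M^2\ll s$ these are $\alpha_s$ and $g^2s^3/(24\pi M^2)$.
Requiring $|a_1|\le1/2$ at $s=\Lambda^2$, with $\alpha_s=0.08$, gives only
\bea
|g|\le\sqrt{\frac{6\pi}{\alpha_s}}\,\frac{M}{\Lambda^3}
\simeq15\,\frac{M}{\Lambda^3}.
\eea

\begin{table}[t]
\caption{Upper limits on $|g|$ in TeV$^{-2}$. The rows for direct searches are
inferred from Refs.~\cite{alwall,ducu} as described in the text. The floor is
what the three-jet analysis could reach with no background at all. The
remaining rows follow from Eq.~(\ref{eq:main}).}
\label{tab:lim}
\footnotesize
\begin{tabular}{lccccc}
\hline\hline
$M$ (TeV) & 0.3 & 0.5 & 0.8 & 1.6 & 3.0\\ \hline
$t\bar tj$, best case & -- & 0.24 & 0.20 & -- & --\\
Four tops & 0.33 & 0.55 & 0.87 & 1.5 & 3.3\\
Three jets, estimate & 0.09 & 0.15 & 0.24 & 0.5 & 3\\
Three jets, floor & 0.014 & 0.0087 & 0.018 & 0.093 & 1.5\\ \hline
$\Lambda=3.3$ TeV (a) & 0.022 & 0.037 & 0.061 & 0.14 & 0.62\\
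$\Lambda=3.3$ TeV (b) & 0.0089 & 0.015 & 0.025 & 0.058 & 0.25\\
$\Lambda=3.3$ TeV (c) & 0.010 & 0.017 & 0.028 & 0.065 & 0.28\\ \hline
$\Lambda=5.5$ TeV (a) & 0.0047 & 0.0079 & 0.013 & 0.027 & 0.061\\
$\Lambda=5.5$ TeV (b) & 0.0019 & 0.0032 & 0.0052 & 0.011 & 0.025\\
$\Lambda=5.5$ TeV (c) & 0.0035 & 0.0059 & 0.0095 & 0.020 & 0.045\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:lim} compares our limits with the direct searches. The
three-jet analysis of Ref.~\cite{ducu} draws most of its sensitivity from the
upper end of the mass spectrum. This lies at 3.3 TeV for the 7 TeV data and at
5.5 TeV for the 13 TeV projection. We take these as the two values of
$\Lambda$. They are the smallest for which the pointlike treatment can apply,
and hence the least favorable to our bound.

For the $t\bar tj$ search we use the 7 TeV results of Ref.~\cite{ducu}. At
$g=1$ TeV$^{-2}$ and $M=0.5$ (0.8) TeV, the cross section is 16 (3.6) pb and
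the $t\bar tg$ branching fraction is 1.07\% (7.1\%). Their product is 0.17
(0.25) pb. The first row of the table combines this LHC rate with 10 fb, the
best sensitivity quoted in Ref.~\cite{alwall}. It thus overstates the reach at
both colliders.

The four-top row follows from the 32 fb limit used in Ref.~\cite{ducu}. The
signal cross sections given there for our five masses are 2800, 360, 55, 5.9
and 0.28 fb at $g=1$ TeV$^{-2}$, and they scale as $g^4$.

The three-jet limit is published as a plot, and we estimate it from two
statements in the accompanying text. It crosses the four-top limit near 3 TeV,
and is two to three times below it near 2 TeV, which places it at
0.7--1 TeV$^{-2}$ there. Scaling with $g/M$, as in Eqs.~(\ref{eq:qq}) and
(\ref{eq:qg}), and rounding down gives about $0.3\,M/\mathrm{TeV}^3$ at lower
masses. For a comparison which does not rely on this estimate, we also list
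the coupling which yields three signal events in the 5.0 fb$^{-1}$ sample.
Here we use the published acceptance of 5\% at 0.3 TeV, and its largest value,
50\%, elsewhere. The cross sections are 58, 16, 3.6 and 0.14 pb and 0.56 fb.

At $\Lambda=3.3$ TeV, inputs (b) and (c) improve on the estimated three-jet
limit by a factor of about ten, and the consistency condition (a) alone by
about four. At $\Lambda=5.5$ TeV, input (b) improves on it by a factor of 45
or more. All three inputs then lie below the background-free floor at every
tabulated mass. They also exceed the gain of up to one order of magnitude
which Ref.~\cite{ducu} projects for 5 fb$^{-1}$ at 13 TeV.

The consequence for the $t\bar tj$ search is simple. For $\Lambda\ge3.3$ TeV
and $M=0.5$ (0.8) TeV, input (b) limits the 7 TeV cross section times
branching fraction to 0.04 (0.16) fb, and input (a) to 0.24 (0.95) fb. With
the luminosity and the acceptance of about 10\% in Ref.~\cite{alwall}, less
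than one signal event would be selected.

Conversely, a measurement of $g$ would bound the mediator mass from above. For
$g=0.2$ TeV$^{-2}$ and $M=0.8$ TeV, input (b) requires
$\Lambda\lesssim1.7$ TeV. For mediators produced in pairs, this means colored
particles lighter than 0.9 TeV.

\section{Conclusions}

We have derived an upper bound on the coupling of a chromophilic $Z'$ from the
unitarity of the gluon vacuum polarization and the analyticity of the $Z'gg^*$
vertex. Whenever the mediators are heavy enough for the existing three-jet
limit to apply, the bound is stronger than that limit, by about an order of
magnitude or more if QCD stays perturbative up to $3\Lambda$. The couplings
accessible to the $t\bar tj$ search are excluded unless there are colored
states with a threshold near or below 2 TeV.

Inputs (a) and (b) are theoretical conditions and input (c) is an estimate, so
our entries in Table~\ref{tab:lim} carry no confidence level. A fit of
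$\delta(Q)$ to 13 TeV jet data would supply one. The bound does not apply to
other interactions which a given hidden sector may induce, such as a direct
coupling to quarks or a dimension-eight $Z'ggg$ vertex.

\end{document}
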